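\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pp}{\parallel}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\weak}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\ms}{\mathsf}
\newcommand{\DL}{\ms{DL}}
\newcommand{\LL}{\ms{LL}}
\newcommand{\BL}{\ms{BL}}
\newcommand{\Stop}{\ms{Stop}}
\newcommand{\Run}{\ms{Run}}
\newcommand{\RD}{\ms{RD}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Dead}{\mathit{Dead}}
\newcommand{\Div}{\mathit{Div}}
\newcommand{\Any}{\mathit{Any}}
\newcommand{\Trap}{\mathit{Trap}}
\newcommand{\Mute}{\mathit{Mute}}
\newcommand{\Fork}{\mathit{Fork}}
\newcommand{\Comb}{\mathit{Comb}}
\newcommand{\Tree}{\mathit{Tree}}
\newcommand{\Count}{\mathit{Count}}
\newcommand{\FL}{\mathit{FL}}
\newcommand{\con}[2]{#1\langle #2\rangle}

\title{All Minimal Congruences for Familiar Operators,\\
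and Why the Others Cannot Be Listed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Earlier results that list all congruences for action prefix, hiding, relational
renaming, and parallel composition fix a linear-time or testing equivalence as an
upper limit and look only below it. We remove that limit and only require that
stuttering is not observed. Apart from two trivial ones, every such congruence
implies one of precisely four. They observe visible actions, deadlock, divergence,
and inescapable divergence. There are also precisely four weakest congruences that
can tell that a process may refuse to go on. For finite systems, the congruences
below observation equivalence begin with a chain that ends at trace equivalence,
and precisely four congruences come next. Finally, no complete list exists. As soon
as the sets of enabled actions may be observed, there are continuum many linear-time
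congruences, and some of them are undecidable on finite acyclic systems. This
refutes the conjecture of Mestel and Roscoe that every finite observational model of
CSP is rational.
\end{abstract}

\noindent\textbf{Keywords:} process algebra; congruence; linear time--branching time
spectrum; fair testing.

\section{Introduction}

When a component of a concurrent system is replaced by a simpler one, some
differences between the two are harmless and others are not. A semantic equivalence
declares which are harmless. To be useful for this purpose it must be a congruence,
so that the replacement is valid inside any larger system. There is a great variety
to choose from~\cite{vGl93}. The weaker the congruence, the more simplification it
allows, so the weak end of the spectrum is of particular interest.

At that end, the same few semantics keep turning up: traces, stable failures, the
divergence-strict semantics of CSP, and fair testing. Each has been characterized as
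the weakest congruence that preserves some
property~\cite{vGl10,Puh01,PuV99,ReV07,Val95}. Such results do not tell whether other
properties would lead to other, equally basic semantics.

That question calls for a proof that nothing is missing. Valmari~\cite{Val13} proved
that precisely 40 congruences are implied by the linear-time equivalence CFFD, when
the operators are action prefix, hiding, relational renaming, and parallel
composition. He later classified the congruences implied by fair testing, and added
initial stability to both regions~\cite{Val20}. Roscoe~\cite{Ros09,Ros10} proved
that traces, stable failures, and revivals form an initial segment of the CSP models
that are based on finite linear observations, and obtained a similar result for
divergence-strict models.

Each of these theorems assumes an upper limit on what may be observed, and its proof
calculates modulo that limit. They therefore do not cover a congruence that sees
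little, but sees something beyond the limit. The running example of~\cite{Val13}
shows the consequence. It asks for the weakest congruence that distinguishes a
process that offers $a$ from one that offers $a$ but may also silently stop. Two
linear-time answers are found, and it is pointed out that observation equivalence
separates the two processes without implying either answer.

In this paper we keep the four operators and drop the assumption of linear time. We
only require that the congruence is \emph{abstract}, that is, implied by
divergence-preserving branching bisimilarity. This is the strongest equivalence in
the spectrum of~\cite{vGl93}, apart from conditions on the initial state. Our main
result is that \emph{every abstract congruence other than two trivial ones implies
one of precisely four minimal congruences} (Theorem~\ref{T:four}). Three of them are
well known. The fourth observes divergences that cannot be escaped from, and is
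invisible to linear-time semantics. Without abstractness no finite list suffices
(Theorem~\ref{T:primes}). The running example also gets its complete answer. There
are precisely four weakest abstract congruences that separate the two processes, and
every abstract congruence that does not separate them has a simple saturation
property (Theorem~\ref{T:stop}).

Below observation equivalence we can go further. Each congruence there either implies
fair testing or is implied by similarity (Theorem~\ref{T:split}). For finite
systems, each is trivial, is trace equivalence, or implies one of precisely four next
congruences (Theorem~\ref{T:next}). One of these is fair testing. The other three
observe, roughly speaking, finite, countable, and uncountable branching. We have not
found them, or the fourth minimal congruence, in the literature.

It is natural to hope that this can be continued until everything has been listed.
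It cannot, even in linear time. A wider notion of linear time, in which the sets of
enabled actions along an execution may be observed, is mentioned but not analysed
in~\cite{Val13}. We show that it contains continuum many congruences, including
undecidable ones (Theorem~\ref{T:many}). Infinite hierarchies of CSP models were
known before, see, e.g.,~\cite{Low10}, but Mestel and Roscoe~\cite{MeR20} knew of no
finite observational model that a finite-state transducer cannot describe, and
tentatively conjectured that there is none. Theorem~\ref{T:irrational} disproves the
conjecture.

Like Valmari and Roscoe, we start from an arbitrary pair of equivalent systems that
disagree on some property, and amplify the disagreement with a context. The new
difficulty is that the outcome retains internal branching of the unknown systems,
which we may not calculate away. We deal with this by giving the context escape
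transitions that make the branching collapse.

Section~\ref{S:def} gives the definitions and three tools. Section~\ref{S:six}
introduces the congruences that appear in the main results. The minimal congruences
are found in Section~\ref{S:four} and the running example is settled in
Section~\ref{S:stop}. Section~\ref{S:obs} treats the region below observation
equivalence and Section~\ref{S:many} the wider notion of linear time.
Section~\ref{S:concl} concludes.

\section{Basic Definitions}\label{S:def}

In this section we fix the systems, operators, and equivalences, and prove three
lemmas that are used throughout.

A \emph{labelled transition system} (LTS) $L=(S,\Sigma,\Delta,\hat s)$ has states
$S$, an alphabet $\Sigma$ of visible actions, transitions
$\Delta\subseteq S\times(\Sigma\cup\{\tau\})\times S$, and an initial state $\hat s$.
The invisible action $\tau$ is not in $\Sigma$. We write $s\step{a}s'$ for a
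transition, and $s\weak{\sigma}s'$ for a finite path whose visible labels spell
$\sigma$. If $\hat s\weak{\sigma}s'$ for some $s'$, then $\sigma$ is a \emph{trace}.
A state is \emph{stable} if it has no $\tau$-transition, a \emph{deadlock} if it has
no transition, and \emph{divergent} if an infinite path of $\tau$-transitions starts
at it. A \emph{stable failure} is a pair $(\sigma,A)$ such that $\sigma$ leads to a
stable state with no transition labelled in $A$. By $L_s$ we mean $L$ with $s$ as the
initial state. An LTS is \emph{finite} if $S$ and $\Sigma$ are finite, and
\emph{closed} if $\Sigma=\emptyset$.

The operators are those of~\cite{Val13}.
\begin{description}
\item[Action prefix] $a.L$ executes the visible action $a$ and continues as $L$. Its
alphabet is $\Sigma\cup\{a\}$.
\item[Hiding] $L\setminus A$ is $L$ with $A$ removed from the alphabet and the labels
in $A$ changed to $\tau$.
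\item[Relational renaming] If $\Phi$ is a relation between visible actions, then
$L\Phi$ is obtained by replacing each $a$ in the domain of $\Phi$, in the alphabet
and on transitions, by all $b$ with $(a,b)\in\Phi$. Other labels are kept.
\item[Parallel composition] The states of $L\pp L'$ are pairs, and its alphabet is
the union of the alphabets. Actions in both alphabets are executed jointly. All other
actions, including $\tau$, are executed by one component alone.
\end{description}
A \emph{context} $C$ is an expression with one hole, built from these operators and
constant LTSs. A \emph{congruence} is an equivalence $\cong$ such that $L\cong L'$
implies $C[L]\cong C[L']$ for every $C$. It \emph{implies} $\cong'$ if it is a subset
of $\cong'$. It \emph{preserves} a property if equivalent LTSs agree on the property.
Unless finiteness is explicitly assumed, our results hold both for congruences on all
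LTSs and for congruences on finite LTSs with finite contexts.

$\Stop_A$ has the alphabet $A$, one state, and no transitions. $\Run_A$ has in
addition an $a$-loop for each $a\in A$. $\RD_A$ is $\Run_A$ with a $\tau$-transition
to a new deadlock state. Three closed LTSs are needed often. The \emph{deadlock}
$\DL$ is $\Stop_\emptyset$. The \emph{livelock} $\LL$ has one state with a
$\tau$-loop. The \emph{bothlock} $\BL$ is $\LL$ with a $\tau$-transition to a new
deadlock state. Note that $L\pp\LL$ is $L$ with a $\tau$-loop added to each state.
The \emph{internal choice} $L\sqcap L'$ has a new initial state with
$\tau$-transitions to the initial states of disjoint copies of $L$ and $L'$.

All the standard equivalences below are taken to require equal alphabets. Strong
bisimilarity is denoted by $\equiv$. Two congruences are called \emph{trivial}: the
\emph{dullest} one, which identifies all LTSs, and \emph{alphabet equivalence}, which
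identifies those with the same alphabet. We use two facts from~\cite[Theorem~1 and
Section~5]{Val13}. If a congruence is implied by $\equiv$, then it is the dullest or
preserves the alphabet. It is also a congruence with respect to $\sqcap$, because
$\sqcap$ can be built from the four operators up to $\equiv$. Injective renaming
allows us to assume that the alphabets of unrelated LTSs are disjoint, and we do so
without comment.

A symmetric relation $R$ on states is a \emph{divergence-preserving branching
bisimulation} if $s\mathrel Rt$ implies the following (see~\cite{GLT09,Lut20}).
\begin{itemize}
\item If $s\step{a}s'$, then there are $t''$ and $t'$ with $t\weak{\varepsilon}t''$,
$s\mathrel Rt''$, and $s'\mathrel Rt'$, such that either $t''\step{a}t'$, or $a=\tau$
and $t'=t''$.
\item If $s=s_0\step{\tau}s_1\step{\tau}\cdots$ and $s_k\mathrel Rt$ for all $k$, then
a nonempty $\tau$-path leads from $t$ to a state that is related to some $s_k$.
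\end{itemize}
We write $L\approx L'$ if such a relation relates the initial states. It is an
equivalence~\cite{GLT09} and a congruence for our operators~\cite{FGL19}. A
congruence is \emph{abstract} if $\approx$ implies it.

All our proofs of $\approx$ go through the following lemma.

\begin{lemma}\label{L:collapse}
Let $L$ and $L'$ have the same alphabet. Let $h$ map the reachable states of $L$ to
states of $L'$, with $h(\hat s)=\hat s'$. Call a $\tau$-transition of $L$
\emph{inert} if $h$ has the same value at both of its ends. Assume the following for
each reachable $s$.
\begin{enumerate}
\item[(1)] If $s\step{a}t$ is not inert, then $h(s)\step{a}h(t)$.
\item[(2)] If $h(s)\step{a}u$ is not a $\tau$-loop, then inert transitions lead from
$s$ to some $s''$ such that $s''\step{a}t$ and $h(t)=u$ for some $t$.
\item[(3)] An infinite path of inert transitions starts at $s$ if and only if $h(s)$
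has a $\tau$-loop.
\end{enumerate}
Then $L\approx L'$.
\end{lemma}
\begin{proof}
Relate $s$ and $h(s)$ in both directions. Inert transitions of $L$ and $\tau$-loops
of $L'$ are matched by standing still, and the other transitions by (1) and (2). An
infinite $\tau$-path whose states are all related to one state is either an inert
path of $L$ or repeats a $\tau$-loop of $L'$. So (3) gives the condition on
divergence.
\end{proof}

We write $L\step{\tau}L'$ if $L'\equiv L_s$ for some $s$ with $\hat s\step{\tau}s$.
The next lemma says that an LTS absorbs its $\tau$-successors.

\begin{lemma}\label{L:absorb}
Let $\cong$ be an abstract congruence. Then $L\sqcap L\cong L$. If $L\step{\tau}L'$,
$L\cong M$, and $L'\cong M'$, then $M\cong M\sqcap M'$.
\end{lemma}
\begin{proof}
Let $s=\hat s$ or $\hat s\step{\tau}s$. Map the initial state of $L\sqcap L_s$ to
$\hat s$ and every other state to the state of which it is a copy.
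Lemma~\ref{L:collapse} gives $L\sqcap L_s\approx L$. This is the first claim, and it
yields $M\cong L\approx L\sqcap L'\cong M\sqcap M'$.
\end{proof}

To reason about all contexts at once, we view them as transducers. The idea is due to
Larsen and Xinxin~\cite{LaX91}, and the distinction between running and idle
arguments is as in Roscoe's CSP-like operators~\cite{Ros10}. A \emph{transducer} has
an initial state and a set of \emph{active} states. It has \emph{own} transitions
$t\step{b}t'$ and, from active states only, \emph{joint} transitions $t\step{a/b}t'$.
Here $a$ is visible and $b$ may be $\tau$. Applied to an \emph{argument} $L$, it
yields the LTS whose states are pairs $(t,s)$ and whose transitions are
\[
\begin{array}{ll}
(t,s)\step{b}(t',s) & \text{if } t\step{b}t',\\
(t,s)\step{b}(t',s') & \text{if } t\step{a/b}t' \text{ and } s\step{a}s',\\
(t,s)\step{\tau}(t,s') & \text{if $t$ is active and } s\step{\tau}s'.
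\end{array}
\]

\begin{lemma}\label{L:context}
For each context $C$ and alphabet $\Sigma$ there is a transducer whose application to
any $L$ with the alphabet $\Sigma$ is bisimilar to $C[L]$. None of its transitions
leads from an active to an inactive state.
\end{lemma}
\begin{proof}
We use induction on $C$. The hole is one active state with the loops $a/a$. Hiding
and renaming change the output labels $b$. Action prefix adds an inactive initial
state. Parallel composition with $N$ pairs each $t$ with each state of $N$ and
synchronizes on the output labels. A pair is active when its $t$ is.
\end{proof}

Until an active state is reached, the argument stays in its initial state and has no
effect. So it does not depend on the argument whether an active state can be reached.

\section{Six Properties and Their Weakest Congruences}\label{S:six}

In this section we introduce the congruences that appear in our first two
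classifications, and show that they are as independent of each other as we need.

For a property $\varphi$ of LTSs, let $L\cong_\varphi L'$ mean that $L$ and $L'$ have
the same alphabet and that $C[L]$ and $C[L']$ agree on $\varphi$ for every context
$C$. This is a congruence. If $\varphi$ is not constant, then a congruence that is
implied by $\equiv$ preserves $\varphi$ if and only if it implies $\cong_\varphi$.

\begin{table}[ht]
\caption{Six properties}\label{B:six}
\centering\smallskip
\begin{tabular}{l|l|l}
$\varphi$ & some reachable state \dots & $\cong_\varphi$\\\hline
$\Act$ & has a visible transition & trace equivalence\\
$\Dead$ & is a deadlock & stable failures equivalence~\cite{Val95}\\
$\Div$ & is divergent & the livelock congruence of~\cite{PuV99}\\
$\Any$ & is a deadlock or divergent & the any-lock congruence of~\cite{Puh01}\\
$\Mute$ & cannot reach a visible transition & fair testing~\cite{BRV95,NaC95,ReV07}\\
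$\Trap$ & cannot reach a stable state by $\tau$-transitions & see Lemma~\ref{L:trap}
\end{tabular}
\end{table}

Table~\ref{B:six} lists the properties. Each is preserved by $\approx$, so the six
congruences are abstract. The first four are among the 40 of~\cite{Val13}. Fair
testing is meant without the condition on initial stability that the choice operator
needs.

The last congruence is fair testing where success means coming to rest. It ignores a
divergence that can always be left by $\tau$-transitions, but not one that cannot.
This distinction goes back to Bergstra, Klop, and Olderog~\cite{BKO86}.

\begin{lemma}\label{L:trap}
Let $L$ and $L'$ have the alphabet $\Sigma$.
\begin{enumerate}
\item[(a)] $L$ has $\Trap$ if and only if the closed LTS
$(L\pp\RD_\Sigma)\setminus\Sigma$ has.
\item[(b)] $L\cong_\Trap L'$ if and only if for every $T$ with the alphabet $\Sigma$,
a deadlock is reachable from every reachable state in both or neither of
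$(L\pp T)\setminus\Sigma$ and $(L'\pp T)\setminus\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) $\RD_\Sigma$ can follow $L$ to any reachable state and then stop. After that only
the $\tau$-transitions of $L$ remain, and a deadlock is reachable precisely when they
can take $L$ to a stable state.

(b) The condition says that the two closed LTSs agree on $\Trap$, so it is necessary.
For sufficiency, by (a) it is enough to consider contexts that yield closed LTSs.
Take the transducer of such a context $C$. From any active state $t$ on, it behaves
like $(\,\cdot\pp T_t)\setminus\Sigma$, where $T_t$ has the label $a$ in place of each
$a/\tau$. Now $C[L]$ has $\Trap$ precisely in two cases. Either
$(L\pp T_t)\setminus\Sigma$ has $\Trap$ for some $t$ that can be the first active
state of an execution, or some reachable inactive state can reach neither an active
state nor an inactive deadlock. The latter case does not depend on $L$.
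\end{proof}

\begin{table}[ht]
\caption{The pairs of Lemma~\ref{L:indep}}\label{B:pairs}
\centering\smallskip
\begin{tabular}{c|l|l|l}
row & first LTS & second LTS & disagree on\\\hline
1 & $\Run_{\{a\}}$ & $\Run_{\{a\}}\pp\BL$ & $\Div$, $\Any$\\
2 & $\LL$ & $\DL\sqcap\LL$ & $\Dead$\\
3 & $\BL$ & $\DL\sqcap\LL$ & $\Trap$\\
4 & $\Run_{\{a\}}\pp\LL$ & $\Stop_{\{a\}}\pp\LL$ & $\Act$, $\Mute$
\end{tabular}
\end{table}

\begin{lemma}\label{L:indep}
If two of the six properties are on different rows of Table~\ref{B:pairs}, then
neither of their congruences implies the other.
\end{lemma}
\begin{proof}
We show that each $\cong_\varphi$ identifies the pairs on the three rows that do not
mention $\varphi$.

The pairs on rows 1, 2, and 3 are observation equivalent~\cite{Mil89}, and observation
equivalence is a congruence that preserves $\Act$ and $\Mute$. The pairs on rows 1, 3,
and 4 have the same stable failures. Having the same alphabet and stable failures is a
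congruence~\cite{VaT95} that preserves $\Dead$.

For the other three properties, fix a context and use Lemma~\ref{L:context}. If no
active state is reachable, then the argument does not matter. So assume that one is.
The LTSs on rows 2, 3, and 4 diverge initially, so each gives the composition $\Div$
and $\Any$. The LTSs on rows 2 and 4 can reach by $\tau$-transitions a state from
which no stable state is reachable at all. So each gives the composition $\Trap$.

For $\Trap$ and row 1 it suffices to show $\DL\cong_\Trap\BL$. A closed argument does
not restrict the transducer, and $\BL$ can become stable whenever the transducer is
active. So a state $(t,s)$ can reach a stable state by $\tau$-transitions if and only
if $t$ can do so by its own transitions. This holds for both arguments, and the same
$t$ are reachable with both.
\end{proof}

\section{When Anything at All Is Observed}\label{S:four}

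In this section we find the minimal nontrivial abstract congruences. We first treat
those that distinguish deadlock from livelock, and then those that do not. Finally we
show that abstractness is needed.

\subsection{When deadlock is not livelock}

Modulo CFFD there are only three closed LTSs. Modulo $\approx$ there are many more,
but all the additional ones have both $\Dead$ and $\Trap$.

\begin{lemma}\label{L:closed}
Let $X$ be closed. If $X$ lacks $\Div$, then $X\approx\DL$. If $X$ lacks $\Dead$, then
$X\approx\LL$. If $X$ has $\Div$ but not $\Trap$, then $X\approx\BL$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{L:collapse}. In the first two cases $h$ is constant. In the third,
it maps the divergent states to the initial state of $\BL$ and the others to its
deadlock. Successors of nondivergent states are nondivergent, which gives (1). Each
divergent state has a path to a deadlock, which gives (2). An infinite path consists
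of divergent states, which gives (3).
\end{proof}

The next lemma disposes of the additional closed LTSs. A closed LTS cannot be
controlled by its context. However, a parallel component can offer an escape to
livelock in every state, and that turns out to be enough.

\begin{lemma}\label{L:nodead}
If $\cong$ is an abstract congruence that does not preserve $\Dead$, then $X\cong\LL$
for every closed $X$ that has $\Trap$.
\end{lemma}
\begin{proof}
Take equivalent LTSs of which only one has $\Dead$, and hide all their actions. By
Lemma~\ref{L:closed} we get a closed $M\cong\LL$ with a path $s_0,\dots,s_n$ from the
initial state to a deadlock.

We first show that $Z\sqcap\LL\cong\LL$ for every closed $Z$. Let
$Y_i=M_{s_i}\pp(Z\sqcap\LL)$. Then $Y_0\cong\LL\pp(Z\sqcap\LL)\approx\LL$. Assume that
$Y_i\cong\LL$ and $i<n$. Because $Y_i\step{\tau}Y_{i+1}$, Lemma~\ref{L:absorb} gives
$\LL\cong\LL\sqcap Y_{i+1}$. Because
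$Y_{i+1}\step{\tau}M_{s_{i+1}}\pp\LL\approx\LL$, it also gives
$Y_{i+1}\cong Y_{i+1}\sqcap\LL$. Hence $Y_{i+1}\cong\LL$. By induction,
$Z\sqcap\LL\equiv Y_n\cong\LL$.

Consequently, if $Z$ is closed and $Z\step{\tau}Z'\cong\LL$, then
$Z\cong Z\sqcap\LL\cong\LL$. The LTS $X$ has a path to a state $s$ that cannot reach a
deadlock, and $X_s\approx\LL$. Going backwards along this path gives $X\cong\LL$.
\end{proof}

\begin{theorem}\label{T:DLnotLL}
If $\cong$ is an abstract congruence and $\DL\not\cong\LL$, then $\cong$ preserves
$\Dead$, $\Div$, or $\Trap$.
\end{theorem}
\begin{proof}
It is not the dullest congruence, so it preserves the alphabet. Assume that it
preserves none of the three properties.

By Lemma~\ref{L:trap}(a), there are closed $X_1\cong X_2$ of which only $X_1$ has
$\Trap$. We have $X_1\cong\LL$ by Lemma~\ref{L:nodead}, and $X_2\approx\DL$ or
$X_2\approx\BL$ by Lemma~\ref{L:closed}. Since $\DL\not\cong\LL$, we get $\BL\cong\LL$.
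By the same two lemmas, every closed LTS that has $\Div$ is now equivalent to $\LL$.

Let $M_1\cong M_2$, where only $M_1$ has $\Div$, and let $\Sigma$ be their alphabet.
Let $\sigma$ lead $M_1$ to a divergent state, and let $T$ be a path labelled $\sigma$
with the alphabet $\Sigma$. The closed LTS $(M_1\pp T)\setminus\Sigma$ has $\Div$ and
$(M_2\pp T)\setminus\Sigma$ does not. So $\LL\cong\DL$, a contradiction.
\end{proof}

\subsection{When deadlock is livelock}

If $\DL\cong\LL$, then $L\equiv L\pp\DL\cong L\pp\LL$ for every $L$. So we may add
$\tau$-loops to all states, which makes condition (3) of Lemma~\ref{L:collapse} hold
automatically.

\begin{theorem}\label{T:DLisLL}
If $\cong$ is a nontrivial abstract congruence and $\DL\cong\LL$, then $\cong$
preserves $\Act$.
\end{theorem}
\begin{proof}
Assume that $M_1\cong M_2$ and only $M_1$ has $\Act$. Let $\Sigma$ be their alphabet.
Let $P$ and $Q$ be any LTSs with the same alphabet $A$. Let $T$ have the alphabet
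$\Sigma\cup A$ and consist of $P$, $Q$, and a new initial state $t$. From $t$ there is
an $a$-transition to the initial state of $P$ for each $a\in\Sigma$, and a
$\tau$-transition to the initial state of $Q$. Let
$N_i=((M_i\pp T)\setminus\Sigma)\pp\LL$.

Map each state $(m,r)$ of $N_i$ with $r\ne t$ to $r$. Map $(m,t)$ to the initial state
of $P\sqcap Q$ if $m$ can reach a visible transition, and to the initial state of $Q$
otherwise. Condition (1) of Lemma~\ref{L:collapse} is immediate. For (2), if $m$ can
reach a visible transition, then $(m,t)$ can move inertly up to the first one and
enter $P$. Every $(m,t)$ can enter $Q$ at once, and this step is inert when $m$ cannot
reach a visible transition.

Thus $N_1\approx(P\sqcap Q)\pp\LL$ and $N_2\approx Q\pp\LL$, so $P\sqcap Q\cong Q$. By
symmetry $P\sqcap Q\cong P$. Hence $P\cong Q$ and $\cong$ is trivial.
\end{proof}

We have reached our main result.

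\begin{theorem}\label{T:four}
Every nontrivial abstract congruence implies at least one of $\cong_\Act$,
$\cong_\Dead$, $\cong_\Div$, and $\cong_\Trap$. These four are precisely the minimal
nontrivial abstract congruences.
\end{theorem}
\begin{proof}
The first claim is Theorems~\ref{T:DLnotLL} and~\ref{T:DLisLL}. The four are abstract
and nontrivial, and by Lemma~\ref{L:indep} none of them implies another.
\end{proof}

This also gives a consistency test for laws, in the style of Post's criterion for
functional completeness. A set of equations between LTSs generates, together with
$\approx$, a nontrivial congruence if and only if all the equations hold in one and
the same of the four congruences.

\subsection{When stuttering is observed}

If invisible steps can be counted, then no theorem of the above kind holds.

\begin{theorem}\label{T:primes}
There is no finite set of nontrivial congruences such that every nontrivial congruence
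that is implied by $\equiv$ implies one of them.
\end{theorem}
\begin{proof}
For a prime $p$, let $\cong_p$ be the congruence $\cong_\varphi$ of the following
property: every maximal execution is finite, and its number of transitions is
divisible by $p$. It is implied by $\equiv$ and separates $\DL$ from $\LL$. Let $Z_k$
be the closed LTS that is a path of length $k$, and let $V=Z_0\sqcap Z_1$.

We use Lemma~\ref{L:context}. In a finite maximal execution, the argument $Z_p$
contributes either no transitions or $p$ transitions. So $Z_0\cong_pZ_p$. If an active
state is reachable, then the property fails with any argument of the form $L\pp\LL$. It
also fails with $V$, which can contribute either one or two transitions. So
$V\cong_p\LL$, and $L\pp\LL\cong_pL'\pp\LL$ whenever $L$ and $L'$ have the same
alphabet.

Let $\cong$ be implied by both $\cong_p$ and $\cong_q$, where $p\neq q$. From
$Z_k\pp Z_l\equiv Z_{k+l}$ and $Z_p\cong Z_0\cong Z_q$ we get $Z_0\cong Z_1$. Then
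$\LL\cong V\cong Z_0\sqcap Z_0\equiv Z_1\cong\DL$. So
$L\cong L\pp\LL\cong L'\pp\LL\cong L'$, and $\cong$ is trivial. Thus each nontrivial
congruence is implied by at most one $\cong_p$.
\end{proof}

\section{When Stopping Is Observed}\label{S:stop}

Let $H$ have the alphabet $\{a\}$ and an initial state with an $a$-transition and a
$\tau$-transition, both leading to a deadlock. In this section we find the weakest
abstract congruences that distinguish $a.\DL$ from $H$. A congruence that identifies
them cannot guarantee that anything will happen. So we are asking in how many ways
liveness can be observed compositionally.

The first lemma turns any pair that disagrees on the certainty of an action into a
law. Let $X$ have the alphabet $\{c\}$. Call a state $x$ of $X$ \emph{hopeful} if $c$
is a trace of $X_x$, and \emph{sure} if every $x'$ with $x\weak{\varepsilon}x'$ is
hopeful.

\begin{lemma}\label{L:sort}
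Let $\cong$ be an abstract congruence. Let $X_1\cong X_2$ have the alphabet $\{c\}$,
and let only $X_1$ have a sure initial state. Assume that $\DL\cong\LL$, or that
neither $X_i$ has $\Div$. Then $P\cong P\sqcap\Stop_A$ for every LTS $P$, where $A$ is
the alphabet of $P$.
\end{lemma}
\begin{proof}
We may assume that $c\notin A$. Let $N_i=(X_i\pp c.P)\setminus\{c\}$, and let $0$
denote the initial state of $c.P$. We map the states of $N_i$ to those of
$P\sqcap\Stop_A$. If $p$ is a state of $P$, then $(x,p)$ is mapped to $p$. The state
$(x,0)$ is mapped to the initial state of $P$ if $x$ is sure, to the state of
$\Stop_A$ if $x$ is not hopeful, and to the initial state of the choice otherwise.

Both sure and non-hopeful states are closed under $\tau$-transitions, so condition (1)
of Lemma~\ref{L:collapse} holds. We check (2). If $x$ is sure, then $(x,0)$ can enter
$P$ inertly. Let $x$ be hopeful but not sure. A $\tau$-path from $x$ to a
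$c$-transition consists of hopeful states. So the first non-inert step in following it
and executing $c$ is mapped to the choice of $P$. A $\tau$-path from $x$ to a
non-hopeful state contains no sure state. So its first non-inert step is mapped to the
choice of $\Stop_A$.

If $\DL\cong\LL$, we put $\LL$ in parallel with both sides, and (3) holds. If $X_i$
lacks $\Div$, then an infinite inert path eventually only repeats a $\tau$-loop of
$P$, and (3) holds again.

So $N_1\cong P$, while $N_2\cong P\sqcap\Stop_A$ or $N_2\cong\Stop_A$. In the former
case we are done. In the latter, $P\sqcap\Stop_A\cong P\sqcap P\cong P$.
\end{proof}

A \emph{pruning} of $L$ is any LTS obtained from $L$ by deleting transitions.

\begin{theorem}\label{T:stop}
If $\cong$ is an abstract congruence, then the following are equivalent.
\begin{enumerate}
\item[(a)] $a.\DL\cong H$.
\item[(b)] $\cong$ preserves none of $\Dead$, $\Any$, $\Mute$, and $\Trap$.
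\item[(c)] $L\cong L\sqcap L^-$ for every $L$ and every pruning $L^-$ of $L$.
\end{enumerate}
The weakest abstract congruences that distinguish $a.\DL$ from $H$ are precisely
$\cong_\Dead$, $\cong_\Any$, $\cong_\Mute$, and $\cong_\Trap$.
\end{theorem}
\begin{proof}
All three statements hold for the dullest congruence, so we assume that $\cong$
preserves the alphabet.

(a)$\Rightarrow$(b). In the context $\cdot\pp a.\LL$, only $H$ causes $\Dead$. In
$\cdot\pp a.\Run_{\{b\}}$, only $H$ causes $\Any$ and $\Mute$. Let the initial state of
$T$ have a $\tau$-loop and an $a$-transition to a deadlock. In
$(\,\cdot\pp T)\setminus\{a\}$, only $H$ causes $\Trap$.

(b)$\Rightarrow$(c). We first establish the hypothesis of Lemma~\ref{L:sort}. In both
of the following cases, $\Sigma$ is the alphabet of $M_1$ and $M_2$, the alphabet of
$T$ is $\Sigma\cup\{c\}$, and $X_i=(M_i\pp T)\setminus\Sigma$.

Assume that $\DL\cong\LL$. Let $M_1\cong M_2$, where only $M_2$ has $\Mute$. Let $T$
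execute any nonempty finite sequence of actions of $\Sigma$ and then $c$. That is, it
has the initial state $t$, the transitions $t\step{x}t$ and $t\step{x}t'$ for
$x\in\Sigma$, and $t'\step{c}t''$. The initial state of $X_1$ is sure, because $M_1$
can always reach another visible action. That of $X_2$ is not, because $M_2$ can reach
a state where it cannot, while $T$ stays at $t$.

Assume that $\DL\not\cong\LL$. By Theorem~\ref{T:DLnotLL}, $\cong$ preserves $\Div$.
Let $M_1\cong M_2$, where only $M_2$ has $\Any$. Then neither has $\Div$, and $M_2$ can
deadlock after a trace of some length $n$. Let $T$ be deterministic and execute any
$n+1$ actions of $\Sigma$ and then $c$. Neither $X_i$ has $\Div$. The initial state of
$X_1$ is sure, because $M_1$ can neither deadlock nor diverge. That of $X_2$ is not.

Now let $F$ be the set of transitions that are deleted from $L$ to get $L^-$. Regard
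its elements as new visible actions. Let $L^\circ$ be $L$ with $F$ added to the
alphabet and each $\delta\in F$ labelled by itself. Let $f(X)$ be $L^\circ\pp X$
followed by the hiding and renaming that restore the original labels. Then
$f(\Run_F)\equiv L$ and $f(\Stop_F)\equiv L^-$. By Lemma~\ref{L:sort},
\[
L\ \cong\ f(\Run_F\sqcap\Stop_F)\ \step{\tau}\ L^- .
\]
Lemma~\ref{L:absorb} gives $L\cong L\sqcap L^-$.

(c)$\Rightarrow$(a). Deleting the $\tau$-transition of $H$ gives
$H\cong H\sqcap a.\DL$. Let $N$ have the initial state $r$ and the transitions
$r\step{a}e$, $r\step{\tau}r'$, and $r'\step{a}e$. Then $N\approx a.\DL$, and deleting
the last transition gives $a.\DL\cong a.\DL\sqcap H$. So $a.\DL\cong H$.

The last claim follows from the equivalence of (a) and (b) and from
Lemma~\ref{L:indep}.
\end{proof}

\section{When Divergence Is Ignored}\label{S:obs}

In this section we study the congruences that are implied by observation equivalence.
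They are abstract and identify $\DL$ with $\LL$. By Theorem~\ref{T:DLisLL}, the
nontrivial ones imply trace equivalence. We find out what comes next.

Let $L\preceq L'$ mean that $L'$ \emph{simulates} $L$. That is, the alphabets are
equal and some relation $R$ relates the initial states and has the following property.
If $s\mathrel Rs'$ and $s\step{a}t$, then $s'\weak{a}t'$ for some $t'$ with
$t\mathrel Rt'$, where $\weak{\tau}$ is read as $\weak{\varepsilon}$. Two LTSs are
\emph{similar}, written $L\simeq L'$, if each simulates the other. They are
\emph{observation equivalent} if $R$ can be chosen so that its inverse is a simulation
too. All contexts are monotonic with respect to $\preceq$, so both equivalences are
congruences.

\subsection{Fair testing or similarity}

The whole region splits into two parts.

\begin{theorem}\label{T:split}
If $\cong$ is a congruence that is implied by observation equivalence, then precisely
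one of the following holds: $\cong$ implies $\cong_\Mute$, or similarity implies
$\cong$.
\end{theorem}
\begin{proof}
Both cannot hold, because $a.\DL\simeq H$ and $a.\DL\not\cong_\Mute H$. Assume that
$\cong$ does not preserve $\Mute$. By rows 1, 2, and 3 of Table~\ref{B:pairs}, it does
not preserve $\Any$, $\Dead$, or $\Trap$ either. So Theorem~\ref{T:stop}(c) holds.

Let $L'\preceq L$ via $R$. Let $N$ be $L$ with the pairs $(s',s)\in R$ as additional
states, and with $(\hat s',\hat s)$ as the initial state. Add the transitions
$(s',s)\step{\tau}s$. Also add $(s',s)\step{a}(t',t)$ whenever $s'\step{a}t'$,
$s\weak{a}t$, and $(t',t)\in R$. Relating both $(s',s)$ and $s$ to $s$ shows that $N$
is observation equivalent to $L$. Deleting the transitions $(s',s)\step{\tau}s$ leaves
an LTS that is bisimilar to $L'$. Hence $L\cong L\sqcap L'$. If also $L\preceq L'$,
then by symmetry $L'\cong L\sqcap L'$, and so $L\cong L'$.
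\end{proof}

\subsection{Three kinds of branching}

\emph{In the rest of this section all LTSs and contexts are finite.}

Call a state $s$ a \emph{fork} if $L_s$ has two different traces of length one. We
need three properties.
\begin{description}
\item[$\Fork$:] some nonempty trace leads to a fork.
\item[$\Comb$:] some reachable fork $s$ has $s\weak{\sigma}s$ for a nonempty $\sigma$.
\item[$\Tree$:] some reachable $s$ has $s\weak{x\sigma}s$ and $s\weak{y\rho}s$, where
$x$ and $y$ are different visible actions.
\end{description}

\begin{lemma}\label{L:mono}
If $L\preceq L'$ and $L$ has $\Fork$, $\Comb$, or $\Tree$, then so has $L'$.
\end{lemma}
\begin{proof}
Let $s$ be the witness in $L$, and let $U$ be the set of reachable states of $L'$ that
simulate $s$. Every trace that leads to $s$ also leads to a state in $U$, and all
states in $U$ are forks. This proves the claim for $\Fork$. For $\Comb$, each state in
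$U$ has a $\sigma$-path to $U$. Since $U$ is finite, these paths form a cycle. For
$\Tree$, draw from each state in $U$ one edge for an $x\sigma$-path to $U$ and one for
a $y\rho$-path to $U$. Any state in a terminal strongly connected component of this
graph is a witness.
\end{proof}

So $\cong_\Fork$, $\cong_\Comb$, and $\cong_\Tree$ are implied by similarity.

Every LTS is similar to a $\tau$-free one, obtained by taking the visible steps
$s\weak{a}s'$ as the transitions. By \emph{deterministic} we mean $\tau$-free and
having at most one transition for each state and label. A deterministic LTS simulates
every LTS with the same alphabet and no additional traces.

The simplest examples of the three properties are deterministic LTSs with the alphabet
$\{a,b\}$. The traces of $X_\Fork$ are the prefixes of $aa$ and $ab$. $X_\Comb$ has an
$a$-loop and a $b$-transition to a deadlock. $X_\Tree$ is $\Run_{\{a,b\}}$.

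\begin{lemma}\label{L:extract}
Let $\cong$ be a nontrivial congruence that is implied by similarity, and let
$\varphi\in\{\Fork,\Comb,\Tree\}$. If $\cong$ does not preserve $\varphi$, then
$X_\varphi$ is equivalent to a $\tau$-free LTS that lacks $\varphi$.
\end{lemma}
\begin{proof}
Let $M_1\cong M_2$ have the alphabet $\Sigma$, and let only $M_1$ have $\varphi$. Let
$\sigma$ lead to the witness $s$ in $M_1$, with $\sigma\ne\varepsilon$ for $\Fork$.
Choose nonempty traces $u$ and $v$ from $s$ with different first actions. For $\Comb$
let $u$ lead back to $s$, and for $\Tree$ let both do so.

Let $T$ have the alphabet $\Sigma\cup\{a,b\}$ and a special state $t$. A path labelled
$\sigma$ leads from the initial state to $t$. In the case of $\Fork$, it is labelled
$\sigma a$ instead. Two paths start at $t$, labelled $ua$ and $vb$. For $\Comb$ the
first returns to $t$, and for $\Tree$ both do. A path that does not return ends in a
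deadlock.

Let $N_i=(M_i\pp T)\setminus\Sigma$. The LTS $N_1$ has no traces beyond those of
$X_\varphi$. It simulates $X_\varphi$ by keeping $M_1$ at $s$ whenever $T$ is at $t$.
So $X_\varphi\simeq N_1\cong N_2$.

Assume that $N_2$ has $\varphi$. A state of $N_2$ can only be a fork when $T$ is at
$t$ or, for $\Comb$ and $\Tree$, on its initial path. The latter states are on no cycle
with visible actions. So the witness is of the form $(m,t)$, and $m$ can execute both
$u$ and $v$. The trace $\sigma$ is a prefix of a trace that leads to $m$. A cycle from
$(m,t)$ whose trace begins with $a$ or $b$ projects to a cycle from $m$ whose trace
begins with $u$ or $v$, respectively. So $M_2$ has $\varphi$, a contradiction. It
remains to replace $N_2$ by a similar $\tau$-free LTS.
\end{proof}

\subsection{Prediction}

In this subsection $\cong$ is a nontrivial congruence that is implied by similarity.

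A $\tau$-free LTS without $\Fork$ enables at most one action in each state that is
reached by a nonempty trace. Its state thus predicts its next action. We say that $X$
is \emph{predictable} if $X\cong W$ for some $\tau$-free $W$ that lacks $\Fork$. We
will use copies of $W$ somewhat like prophecy variables~\cite{AbL91}.

Let $N$ be $\tau$-free and $J$ a finite index set. Let each transition of $N$ carry a
finite sequence of \emph{reports} $(i,x)$, where $i\in J$ and $x\in\{a,b\}$. For a
$\tau$-free $X$ with the alphabet $\{a,b\}$, we define a $\tau$-free LTS $\con NX$. Its
states are a new initial state and the tuples that consist of a state of $N$ and a
state of the $i$th copy of $X$ for each $i\in J$. From a tuple, a transition of $N$ can
be taken if the copies can execute its reports, the $i$th copy executing $x$ for the
report $(i,x)$. The initial state has all the transitions of the tuples in which $N$ is
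in its initial state and each copy has executed a single $a$.

The purpose of this initial $a$ is the following. If $W$ is $\tau$-free and lacks
$\Fork$, then in each reachable tuple of $\con NW$, each copy enables at most one
action.

\begin{lemma}\label{L:consult}
If $X\cong X'$, then $\con NX\cong\con N{X'}$.
\end{lemma}
\begin{proof}
Replace each transition of $N$ by a path that first executes its reports, as new
visible actions, and then its label. In front of the initial state, put a path that
executes $(i,a)$ for every $i$. Add all reports to the alphabet. Compose the result in
parallel with the copies of $X$, renaming $x$ to $(i,x)$ in the $i$th copy. Hide the
reports and call the outcome $E(X)$. Then $E(X)\cong E(X')$.

Each transition of $\con NX$ is a path of $E(X)$ with one visible action. Conversely, a
state of $E(X)$ is simulated by the tuple that was reached by the most recent visible
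action, or by the initial state if there has been none. So $E(X)\simeq\con NX$, and
similarly for $X'$.
\end{proof}

Predictability can be lifted from one kind of branching to the next.

\begin{lemma}\label{L:lift}
If $\cong$ preserves none of $\Fork$, $\Comb$, and $\Tree$, then $X_\Tree$ is
predictable.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:extract}, $X_\Fork\cong W$ for a $\tau$-free $W$ without $\Fork$, and
$X_\Comb\cong N$ for a $\tau$-free $N$ without $\Comb$. We may assume that all states
are reachable. Take one copy for each fork $s$ of $N$, and let each $x$-transition from
$s$ carry the report $(s,x)$. No fork is on a cycle, so in any execution each copy gets
at most one report. Thus $\con N{X_\Fork}\equiv N$. At a fork $s$, the LTS $\con NW$
can only execute the action that the copy $s$ enables. So $\con NW$ lacks $\Fork$. By
Lemma~\ref{L:consult}, $X_\Comb\cong\con NW$. Call this LTS $W'$.

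By Lemma~\ref{L:extract}, $X_\Tree\cong N'$ for a $\tau$-free $N'$ without $\Tree$,
again with all states reachable. For each state $s$ of $N'$ there is an
$e(s)\in\{a,b\}$ that labels all those transitions from $s$ that stay in the strongly
connected component $Z$ of $s$. Take one copy for each component. Let a transition from
$s$ carry $(Z,a)$ if its label is $e(s)$, and $(Z,b)$ otherwise. In the latter case it
leaves $Z$ for good. So the reports to each copy form a prefix of a word in $a^*b$, and
$\con{N'}{X_\Comb}\equiv N'$. The two actions at $s$ carry different reports to the
same copy, so $\con{N'}{W'}$ lacks $\Fork$. By Lemma~\ref{L:consult}, it is equivalent
to $X_\Tree$.
\end{proof}

A predictable $X_\Tree$ suffices for determinizing every finite LTS. We run the subset
construction, keep a family tree of the current states, and predict at each branching
which side will survive. Such trees are familiar from the determinization of automata
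on infinite words~\cite{MuS95}.

\begin{lemma}\label{L:det}
If $X_\Tree$ is predictable, then trace equivalence implies $\cong$.
\end{lemma}
\begin{proof}
Let $X_\Tree\cong W$, where $W$ is $\tau$-free and lacks $\Fork$. Let $L$ be any LTS,
without loss of generality $\tau$-free, with $n$ states. Let $J=\{1,\dots,n\}$.

We define a deterministic LTS $D$ with reports. Its states are the ordered trees in
which each inner node has two children, the leaves are distinct states of $L$, and the
inner nodes are distinct elements of $J$. The initial state is the single leaf
$\hat s$. A tree has a $y$-transition if some leaf has one in $L$. To define it, assign
each $y$-successor of the leaves to one leaf of which it is a $y$-successor, and call
it an \emph{heir} of that leaf. Then do the following.
\begin{enumerate}
\item[(i)] While there is a leaf without heirs, remove it and its parent $i$, and put
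its sibling subtree in the place of $i$. Report $(i,a)$ if the sibling was on the left,
and $(i,b)$ otherwise.
\item[(ii)] Replace each remaining leaf by a tree whose leaves are its heirs, using
elements of $J$ that are not in use as the new inner nodes.
\end{enumerate}
There are enough elements, since there are at most $n$ leaves. All choices are fixed
once for each tree and $y$. After a trace $\sigma$, the leaves are precisely the states
to which $\sigma$ leads in $L$. So $D$ has the same traces as $L$, and $L\preceq D$.
Furthermore, $D\equiv\con D{X_\Tree}\cong\con DW$.

We claim that $\con DW\preceq L$. In a reachable tuple, \emph{select} a leaf by walking
down from the root. At the node $i$, go left if the $i$th copy enables $a$, and right
otherwise. For the initial state select $\hat s$. Consider a $y$-transition of
$\con DW$. Whenever (i) removes a leaf, the copy $i$ executes the report. It enables at
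most one action, so it was pointing to the sibling. Hence the removed leaf was not the
selected one, and the selected leaf stays the same. Step (ii) does not change the
copies, so it replaces the selected leaf by one of its heirs. Thus the selected leaves
before and after are connected by a $y$-transition of $L$, which proves the claim.

From $\con DW\preceq L\preceq D$ we get
\[
L\ \simeq\ L\sqcap\con DW\ \cong\ L\sqcap D\ \simeq\ D .
\]
Deterministic LTSs with the same alphabet and traces are bisimilar, so the lemma
follows.
\end{proof}

\subsection{The next congruences}

It remains to show that none of the four candidates is superfluous. We use three LTSs
with the alphabet $\{a,b\}$ and all words as traces. In their definitions $x$ and $y$
range over $\{a,b\}$, and all three contain the transitions $g_x\step{x}g_y$. The
initial state is a new state that only has $\tau$-transitions.
\begin{itemize}
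\item In $G$, the $\tau$-transitions lead to $g_a$ and $g_b$. It lacks $\Fork$.
\item In $G'$, they lead to $h_a$, $h_b$, and $f$. There are also the transitions
$h_x\step{x}h_y$, $h_x\step{x}f$, and $f\step{x}g_y$. It lacks $\Comb$.
\item In $G''$, they lead to $h_a$ and $h_b$. There are also the transitions
$h_x\step{x}h_y$, $h_x\step{a}g_y$, and $h_x\step{b}g_y$. It lacks $\Tree$.
\end{itemize}

\begin{table}[ht]
\caption{The pairs of Lemma~\ref{L:indep2}}\label{B:pairs2}
\centering\smallskip
\begin{tabular}{c|l|l|l|l}
row & identified by & $X$ & $Y$ & disagree on\\\hline
1 & $\cong_\Fork$ & $X_\Tree$ & $G'$ & $\Comb$, $\Tree$\\
2 & $\cong_\Comb$ & $X_\Tree$ & $G''$ & $\Tree$\\
3 & $\cong_\Comb$ & $X_\Fork$ & $X_\Fork\pp G$ & $\Fork$\\
4 & $\cong_\Tree$ & $X_\Comb$ & $X_\Comb\pp G$ & $\Fork$, $\Comb$\\
5 & $\cong_\Mute$ & $X_\Tree\pp\RD_{\{a,b\}}$ & $G\pp\RD_{\{a,b\}}$ &
$\Fork$, $\Comb$, $\Tree$
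\end{tabular}
\end{table}

\begin{lemma}\label{L:indep2}
None of $\cong_\Mute$, $\cong_\Fork$, $\cong_\Comb$, and $\cong_\Tree$ implies another.
\end{lemma}
\begin{proof}
Similarity implies the last three but not $\cong_\Mute$, so none of them implies
$\cong_\Mute$. For the rest it suffices to verify Table~\ref{B:pairs2}. On each row,
$X$ and $Y$ have the same traces. Fix a context $C$ and use Lemma~\ref{L:context}.

On rows 1 to 4 we have $Y\preceq X$, so by Lemma~\ref{L:mono} the property passes from
$C[Y]$ to $C[X]$. Conversely, a witness in $C[X]$ consists of a path to a state $(t,s)$
and two paths from it. None, the first, or both of the two must return to $(t,s)$. Let
the argument execute $\sigma$, $\rho_1$, and $\rho_2$ on these three paths.

If $t$ is inactive, then the argument has not moved, and it does not move on a
returning path. Then equality of traces suffices. If $t$ is active, we need a state of
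$Y$ to which $\sigma$ leads, and which can execute $\rho_1$ and $\rho_2$, returning
where required.
\begin{itemize}
\item On row 1, stay among the $h$-states, and arrive at $f$ at the point where
$\sigma\rho_1$ and $\sigma\rho_2$ first differ, if they do.
\item On row 2, take $h_x$, where $x$ is the first action of $\rho_1$ if there is one.
It can execute every word, and it can return along $\rho_1$.
\item On row 3, $\rho_1$ is empty because $X$ has no cycles. Any execution of
$\sigma\rho_2$ provides the state.
\item On row 4, either $\rho_1$ and $\rho_2$ are both empty, or all three words are in
$a^*$. In the latter case take the initial state of $X_\Comb$ together with $g_a$.
\end{itemize}

For row 5, let $(t,s)$ witness $\Mute$ with one of the two arguments. If $t$ is
inactive, then this only depends on the traces of the argument. If $t$ is active, then
in particular $t$ cannot reach a visible label by its own transitions. The other
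argument can execute the same trace and then stop, which yields a witness.
\end{proof}

\begin{theorem}\label{T:next}
Let $\cong$ be a congruence on finite LTSs that is implied by observation equivalence.
Then $\cong$ is trivial, is trace equivalence, or implies at least one of
$\cong_\Mute$, $\cong_\Fork$, $\cong_\Comb$, and $\cong_\Tree$. These four are
precisely the minimal congruences of this region that are strictly stronger than trace
equivalence.
\end{theorem}
\begin{proof}
Let $\cong$ be nontrivial. By Theorem~\ref{T:DLisLL} it implies trace equivalence. If
it implies none of the four, then similarity implies it by Theorem~\ref{T:split}. By
Lemmas~\ref{L:lift} and~\ref{L:det}, so does trace equivalence.

The four are nontrivial and implied by observation equivalence, so they imply trace
equivalence. By Lemma~\ref{L:indep2} they are pairwise incomparable. In particular,
none of them is trace equivalence.
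\end{proof}

\section{When Enabled Sets Are Observed}\label{S:many}

In this section we show that the congruences cannot all be listed, even in linear time.
We then apply the construction to CSP.

A \emph{finite linear observation} of $L$ is a sequence $A_0a_1A_1\cdots a_nA_n$ that
arises from a finite execution with the trace $a_1\cdots a_n$ as follows. Consider the
state from which $a_{i+1}$ is executed, or the last state if $i=n$. Either this state is
stable and $A_i$ is the set of labels of its transitions, or $A_i=\bullet$, meaning
that nothing is recorded. Let $\FL(L)$ be the set of these observations. This is
Roscoe's model $\mathcal{FL}$~\cite{Ros10,MeR20}. It is preserved by $\approx$, and it is
linear-time in the wider sense mentioned in~\cite[Section~3]{Val13}.

For $m\ge4$, let $\Count_m$ be the following property. There is an execution with the
trace $a^m$ whose $m$ visible transitions start in stable states, and the number of
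these $m$ positions at which $b$ is enabled is neither $1$ nor $m-1$. We call these
positions the \emph{counted} ones. The choice of the numbers $1$ and $m-1$ comes from
Pippenger's antichain of Boolean functions~\cite{Pip02}.

The next two lemmas concern arbitrary transducers, also those that may become inactive
again. We write $C[L]$ for the application of the transducer $C$.

\begin{lemma}\label{L:replay}
If $C[L]$ has $\Count_m$, then there is an $o\in\FL(L)$ such that $C[L']$ has $\Count_m$
for every $L'$ with $o\in\FL(L')$.
\end{lemma}
\begin{proof}
Take a witnessing execution. At a counted position where the transducer is active, the
argument is stable, and it stays in that state until its next visible action. Let $o$
record the trace of the argument and its enabled sets at these states.

Let $L'$ have an execution that yields $o$. Let the transducer take the same
transitions as before. The joint transitions cut its execution into stretches. In each
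stretch, let $L'$ execute its $\tau$-transitions as soon as the transducer is active.
Only the last stretch can lack an active state, and then they are omitted. Whether
$(t,s)$ is stable and what it enables depends only on $t$ if $t$ is inactive. If $t$ is
active, it depends only on $t$, the stability of $s$, and the enabled set of $s$. So
the new execution is a witness.
\end{proof}

Let $n\ge4$. For $z\in\{0,1\}^n$, let $E_z$ have the states $1,\dots,n+1$ and the
initial state $1$. For $i\le n$ it has the transition $i\step{a}i+1$, and if $z_i=1$,
also $i\step{b}n+1$. Let $P_n$ have the alphabet $\{a,b\}$ and an initial state with a
$\tau$-transition to $E_z$ for every $z$ that has precisely one $1$ or precisely one
$0$. Let $Q_n$ have in addition a $\tau$-transition to $E_{1\cdots1}$. Then $Q_n$ has
$\Count_n$ and $P_n$ does not.

\begin{lemma}\label{L:antichain}
If $m\ne n$, then $C[P_n]$ and $C[Q_n]$ agree on $\Count_m$ for every transducer $C$.
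\end{lemma}
\begin{proof}
The witnesses in $C[P_n]$ are precisely those witnesses in $C[Q_n]$ that do not enter
$E_{1\cdots1}$. So assume that $C[Q_n]$ has a witness that enters $E_{1\cdots1}$, and
that $C[P_n]$ has none. Let $w\le m$ be the number of counted positions at which $b$ is
enabled. We have $w\notin\{1,m-1\}$. Let $j$ be the state from which the argument
executes $b$, and let $j=n$ if it does not execute $b$.

For $i\le n$, let $c_i$ be the number of counted positions such that the argument is in
the state $i$, $b$ is enabled, and every $b$-transition of the composition there uses
the $b$-transition of the argument. If $z_j=1$, then the same execution is possible
with $E_z$ in place of $E_{1\cdots1}$. Transitions only disappear, so the counted states
remain stable. The count becomes
\[
w-\sum_{i\,:\,z_i=0}c_i .
\]
If $E_z$ occurs in $P_n$, this number must be $1$ or $m-1$.

For $i\ne j$, apply this to the $z$ whose only $0$ is $z_i$. We get
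$w-c_i\in\{1,m-1\}$, and hence $c_i\ge1$. This holds for all $i\ne j$, and
$c_1+\dots+c_n\le w$. So $w-c_i\ge n-2\ge2$, and therefore $w-c_i=m-1$. It follows that
$w=m$ and $c_i=1$ for all $i\ne j$.

Now take the $z$ whose only $1$ is $z_j$. We get $m-(n-1)\in\{1,m-1\}$. So $m=n$ or
$n=2$, a contradiction.
\end{proof}

For $I\subseteq\{4,5,\dots\}$, let $L\cong_IL'$ mean that the alphabets are equal and
$L\cong_{\Count_m}L'$ for all $m\in I$.

\begin{theorem}\label{T:many}
Each $\cong_I$ is an abstract congruence that identifies any two LTSs with the same
alphabet and the same $\FL$. We have $P_n\cong_IQ_n$ if and only if $n\notin I$.
Consequently, $\cong_I$ implies $\cong_{I'}$ if and only if $I'\subseteq I$, and there
are continuum many such congruences. If $I$ is undecidable, then $\cong_I$ is
undecidable on finite acyclic LTSs with the alphabet $\{a,b\}$.
\end{theorem}
\begin{proof}
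The first claim follows from Lemmas~\ref{L:context} and~\ref{L:replay}. The second
follows from Lemma~\ref{L:antichain} and the fact that $P_n$ and $Q_n$ disagree on
$\Count_n$. The rest are consequences of the second claim.
\end{proof}

The LTSs $P_n$ and $Q_n$ have the same stable failures, no divergences, and no infinite
traces. So they are CFFD-equivalent, and the intersections of the $\cong_I$ with
CFFD-equivalence are all different, too. Thus there are 40 congruences up to CFFD, and
continuum many between CFFD and its intersection with $\FL$-equivalence.

We turn to the conjecture of Mestel and Roscoe~\cite[Section~4]{MeR20}. We use their
language without successful termination, as in their definition of $\mathcal{FL}$.
Its operators are prefix, internal, external, and sliding choice, interface parallel,
hiding, renaming, and throw. Interrupt may be added. Processes carry no alphabet of
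their own.

A \emph{pre-model} gives, for each finite alphabet, a set of observations and a
relation from finite linear observations to them. A process $L$ is represented by the
image of $\FL(L)$. A \emph{model} is a pre-model that is compositional for all the
operators, and is such that enlarging the alphabet keeps the old observations and the
old part of the relation. They show that recursion then needs no separate condition.

A model is \emph{rational} if, for each finite alphabet, its observations can be
encoded as words so that the relation is recognized by a finite automaton, that is, is
a rational relation. The encoding must reflect the natural partial order of
observations, so it is injective. The conjecture is that every model is rational.

\begin{theorem}\label{T:irrational}
CSP has continuum many finite observational models that differ already on processes
over $\{a,b\}$. All but countably many of them are not rational.
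\end{theorem}
\begin{proof}
The induction of Lemma~\ref{L:context} extends to the operators of CSP, except that a
transducer may now become inactive again. Indeed, at each moment an operand of such an
operator is either running or not. The $\tau$-transitions of a running operand are
passed on with no other effect, and its visible actions may take part in transitions of
the operator. An operand that is not running has no effect. No rule copies an operand
or tests for the absence of a transition. So we may take as a state the state of the
operator together with those of the inner transducer and of the other operand. It is
active when the inner transducer is both running and active.

Draw all actions from a fixed countable set. For every alphabet, let the observations
of $\mathcal M_I$ be the pairs $(C,m)$, where $C$ is a one-hole context built from the
operators and $m\in I$. Relate $o$ to $(C,m)$ if $C[L']$ has $\Count_m$ for every $L'$
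with $o\in\FL(L')$. By Lemma~\ref{L:replay}, $(C,m)$ is in the representation of $L$ if
and only if $C[L]$ has $\Count_m$.

Contexts are closed under composition. Replacing one operand at a time therefore shows
that $\mathcal M_I$ is compositional. Its observations and relation do not depend on
the alphabet, so it is a model. Up to $\FL$, both $P_n$ and $Q_n$ are CSP terms, namely
internal choices between terms built from $\mathit{STOP}$, prefix, and external choice.
By Lemma~\ref{L:antichain}, $\mathcal M_I$ identifies them if and only if $n\notin I$.

Assume that $\mathcal M_I$ is rational, and fix an automaton for the alphabet
$\{a,b\}$. For a finite $L$, the set $\FL(L)$ is an effectively regular language, and
so is its image under a rational relation. Equality of regular languages is decidable.
So it is decidable whether $\mathcal M_I$ identifies $P_n$ and $Q_n$, and $I$ is
decidable. Only countably many sets are.
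\end{proof}

\section{Conclusion}\label{S:concl}

Table~\ref{B:all} collects the classifications. The first three rows hold for finite
and for arbitrary LTSs, and the last for finite LTSs.

\begin{table}[ht]
\caption{The weakest abstract congruences of each kind}\label{B:all}
\centering\smallskip
\begin{tabular}{l|l|c}
kind & the weakest ones are $\cong_\varphi$ for & theorem\\\hline
nontrivial & $\Act$, $\Dead$, $\Div$, $\Trap$ & \ref{T:four}\\
distinguishes $\DL$ from $\LL$ & $\Dead$, $\Div$, $\Trap$ & \ref{T:DLnotLL}\\
distinguishes $a.\DL$ from $H$ & $\Dead$, $\Any$, $\Mute$, $\Trap$ & \ref{T:stop}\\
above traces, up to observation equivalence & $\Mute$, $\Fork$, $\Comb$, $\Tree$ &
\ref{T:next}
\end{tabular}
\end{table}

So the recurrence of the same few semantics is no accident of linear time. Any abstract
congruence that sees more than the alphabet preserves the traces, the stable failures,
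the minimal divergence traces, or the possibility of inescapable divergence. The
running example of~\cite{Val13} has four answers: the two linear-time congruences found
there, fair testing, and $\cong_\Trap$. Observation equivalence separates the two
processes because it implies fair testing.

Further up, listing must stop, as Theorem~\ref{T:many} shows. We have not located the
precise point at which it stops. In particular, we do not know whether there are only
finitely many minimal abstract congruences outside the region below CFFD.
Theorem~\ref{T:next} answers the corresponding question for trace equivalence when
divergence is ignored. Its proof suggests that an answer for CFFD will have to
distinguish between a pattern that occurs once, along a cycle, and along two cycles.

\end{document}
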